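\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ques}[lemma]{Question}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ehz}{c_{_{\rm EHZ}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Approximability of the Ekeland--Hofer--Zehnder Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computing the Ekeland--Hofer--Zehnder capacity of a polytope is NP-hard. For centrally symmetric polytopes, known estimates give it up to a factor of two. We show that the capacity of a centrally symmetric convex body of any dimension is determined, up to a factor $1+\eps$, by about $1/\eps$ of its supporting hyperplanes. This yields a polynomial-time approximation scheme for symmetric polytopes given by inequalities. Under standard complexity hypotheses the exponent of the scheme has the optimal order, an arbitrarily small asymmetry makes the complexity quasi-polynomial, and no constant factor can be achieved for symmetric polytopes given by their vertices.
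\end{abstract}

\section{Introduction}

Let $\omega=dq\wedge dp$ be the standard symplectic form on $\R^{2n}$. A symplectic capacity assigns to subsets of $\R^{2n}$ a size which is monotone under inclusion, invariant under symplectomorphisms, and homogeneous of degree two. It is normalized if it equals $\pi$ on the unit ball and on the cylinder $B^2(1)\times\R^{2n-2}$. On convex bodies the capacities of Ekeland--Hofer~\cite{EH} and of Hofer--Zehnder~\cite{HZ} agree. Their common value $\ehz(K)$ is the least action of a closed characteristic on $\partial K$.

Much of what is known about this quantity rests on the ability to compute it. Haim-Kislev~\cite{HK} expressed the capacity of a polytope as a maximum over all orderings of its facets, and this formula was instrumental in the counterexample of Haim-Kislev and Ostrover~\cite{HKO} to Viterbo's volume--capacity conjecture. The centrally symmetric case of that conjecture is still open, and has been tested numerically (see e.g.,~\cite{Og}). On the other hand, Leipold and Vallentin~\cite{LV} proved that computing $\ehz$ is NP-hard, already for simplices. It is thus natural to ask for approximations with a guaranteed error.

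For a convex body $K$ with the origin in its interior, and for $k\ge2$, set
$$\Omega_k(K)=\max_{a_1,\dots,a_k\in K^\circ}\ \sum_{i<j}\omega(a_i,a_j),$$
where $K^\circ$ is the polar body. Gluskin and Ostrover~\cite{GO} showed that if $K=-K$, then $1\le \ehz(K)\,\Omega_2(K)\le4$. Akopyan and Karasev~\cite{AK} raised the lower bound to $2+1/n$. Since $\Omega_2$ can be read off from pairs of facets, these results approximate the capacity of a symmetric polytope within a factor of two. To the best of our knowledge, no smaller dimension-free factor was known to be achievable in polynomial time.

\begin{ques}\label{ques}
How well can the Ekeland--Hofer--Zehnder capacity of a centrally symmetric polytope be approximated in polynomial time?
\end{ques}

To state the answer we fix some conventions. The input is a full-dimensional rational polytope $K\subset\R^{2n}$, described by $m$ inequalities or by $m$ vertices, and $L$ is its length in bits. The dimension is part of the input. To approximate the capacity within a factor $\lambda$ means to output a number between $\ehz(K)$ and $\lambda\,\ehz(K)$. The exponential time hypothesis (ETH) says that for some $\delta>0$, 3-SAT in $N$ variables cannot be solved in time $O(2^{\delta N})$. Gap-ETH says the same of the problem of distinguishing satisfiable formulas from those in which every assignment violates a fixed small fraction of the clauses, with randomized algorithms allowed.

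\begin{theorem}\label{thm-ptas}
For every $0<\eps<1$, the capacity $\ehz$ of a centrally symmetric polytope given by $m$ inequalities can be approximated within a factor $1+\eps$ in time
$$m^{\lceil 1/\eps\rceil+1}\,{\rm poly}(L,1/\eps).$$
On the other hand, already for parallelotopes, time ${\rm poly}(L,1/\eps)$ is impossible unless ${\rm P}={\rm NP}$. Under Gap-ETH there is $\delta>0$ such that time $O(L^{\delta/\eps})$ is impossible for every sufficiently small fixed $\eps$.
\end{theorem}

The algorithm comes from the following geometric statement.

\begin{theorem}\label{thm-main}
For every centrally symmetric convex body $K\subset\R^{2n}$ and every $k\ge2$,
\begin{equation}\label{eq-main}
\frac{k(k-1)}{\Omega_k(K)}\le \ehz(K)\le\frac{k^2}{\Omega_k(K)}.
\end{equation}
For every $k$, both numerators are the best possible dimension-free constants.
\end{theorem}

One consequence is that the capacity is nearly attained on a shadow of bounded dimension. Let $\pi_k:{\mathbb C}^n\to{\mathbb C}^k$ be the coordinate projection.

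\begin{corollary}\label{cor-shadow}
For every centrally symmetric convex body $K\subset\R^{2n}$ and $1\le k\le n$,
$$\ehz(K)\le\inf_{S\in{\rm Sp}(2n)}\ehz\bigl(\pi_k(SK)\bigr)\le\Bigl(1+\frac1{2k-1}\Bigr)\ehz(K).$$
\end{corollary}

For $k=1$ the middle term is the linearized cylindrical capacity of~\cite{GO}.

Our next result shows that Theorem~\ref{thm-ptas} needs exact symmetry. We say that $K$ has asymmetry at most $s$ if $-(K-x)\subseteq s(K-x)$ for some point $x$.

\begin{theorem}\label{thm-asym}
Fix a rational number $s>1$, and consider polytopes of asymmetry at most $s$ given by $m$ inequalities. For $0<\eps<1$, their capacity $\ehz$ can be approximated within a factor $1+\eps$ in time
$$m^{O(s^6\eps^{-3}\log m)}\,{\rm poly}(L).$$
On the other hand, under ETH there is $\eps=\eps(s)>0$ for which this task requires time $L^{(\log L)^{1-o(1)}}$, even for Lagrangian products.
\end{theorem}

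The way in which the polytope is presented matters even more.

\begin{theorem}\label{thm-vert}
The capacity $\ehz$ of a centrally symmetric polytope given by its $m$ vertices can be approximated in polynomial time within a factor $O(\log m)$. It is NP-hard to approximate it within any constant factor. Moreover, for some $\delta>0$, a factor $(\log m)^\delta$ cannot be achieved in polynomial time unless 3-SAT is solvable in quasi-polynomial time.
\end{theorem}

\begin{remark}{\rm
We do not determine the optimal power of $\log m$ in Theorem~\ref{thm-vert}. The hard instances there are Lagrangian products of centrally symmetric bodies. All normalized capacities agree on such products, by~\cite{AAKO} and~\cite{OA} (see Theorem 2.3 in~\cite{TZ}). Hence the two hardness statements of Theorem~\ref{thm-vert} hold for every normalized symplectic capacity.}
\end{remark}

\noindent{\bf Notations:} A convex body is a compact convex set with non-empty interior. Its support function is $h_K(a)=\max_{x\in K}\langle a,x\rangle$, and $K^\circ=\{h_K\le1\}$. Centrally symmetric bodies are centered at the origin. We write $\kappa(G)$ for the number of vertices in a largest clique of a graph $G$. All paths $a:[0,1]\to\R^{2n}$ are bounded and measurable.

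\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

For a path $a$ put
$$Q(a)=\iint_{0\le t<t'\le1}\omega\bigl(a(t),a(t')\bigr)\,dt\,dt'.$$
We call $a$ balanced if $\int_0^1a=0$. In this case $a$ is the velocity of a loop, and $Q(a)$ is twice the symplectic area of that loop. Clarke's dual action principle~\cite{Cl} (see~\cite{AAO} for bodies which are not smooth) states that $\ehz(K)$ is the minimum of $\frac14(\int h_K(\dot z)\,dt)^2$ over all $W^{1,2}$ loops $z$ of symplectic area one. Parametrizing loops so that $h_K(\dot z)$ is constant, we may rewrite this, for $0\in{\rm Int}(K)$, as
\begin{equation}\label{eq-clarke}
\frac1{2\,\ehz(K)}=\sup\bigl\{Q(a)\ |\ a:[0,1]\to K^\circ\ \text{is balanced}\bigr\}.
\end{equation}

We shall use the following observation twice. For an interval $I$, let $Q_I(a)$ be the integral defining $Q(a)$, restricted to $t,t'\in I$. If $a$ is balanced and $I,I'$ are the two halves of $[0,1]$, then $\int_Ia=-\int_{I'}a$. Thus $\omega(\int_Ia,\int_{I'}a)=0$, and
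\begin{equation}\label{eq-halves}
Q(a)=Q_I(a)+Q_{I'}(a).
\end{equation}

For symmetric bodies the balancing condition can be dropped. This reduction is due to Akopyan and Karasev~\cite{AK} (see also~\cite{HK}), and we include the short proof.

\begin{lemma}\label{lem-open}
For a centrally symmetric convex body $K\subset\R^{2n}$,
$$\frac1{\ehz(K)}=\sup\bigl\{Q(a)\ |\ a:[0,1]\to K^\circ\bigr\}.$$
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-open}}]
Denote the supremum by $M$. If $a$ is a balanced path in $K^\circ$, then by rescaling time each term on the right of~\eqref{eq-halves} is at most $M/4$. Hence $Q(a)\le M/2$. Conversely, let $a$ be any path in $K^\circ$, and traverse $a$ and then $-a$, both at double speed. The result is a balanced path in $K^\circ$, on which $Q$ equals $Q(a)/2$ by~\eqref{eq-halves}. So the supremum in~\eqref{eq-clarke} is $M/2$.
\end{proof}

With no constraint left on the path, we may replace it by a random sample of its values. A similar discretization underlies the approximation scheme of Bomze and de Klerk~\cite{BK} for quadratic forms on a simplex.

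\begin{proposition}\label{prop-sample}
The inequalities~\eqref{eq-main} hold for every centrally symmetric convex body.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-sample}}]
If $a$ takes the values $a_1,\dots,a_k$ on consecutive intervals of length $1/k$, then
\begin{equation}\label{eq-step}
Q(a)=\frac1{k^2}\sum_{i<j}\omega(a_i,a_j).
\end{equation}
By Lemma~\ref{lem-open}, this gives the right-hand inequality in~\eqref{eq-main}.

Now let $a$ be any path in $K^\circ$, and let $t_1,\dots,t_k$ be independent uniform points of $[0,1]$. Listing these points in increasing order, we see that
$$\sum_{i<j}\omega\bigl(a(\min\{t_i,t_j\}),\,a(\max\{t_i,t_j\})\bigr)\le\Omega_k(K).$$
Each of the $k(k-1)/2$ summands has expectation $2Q(a)$. Therefore $k(k-1)Q(a)\le\Omega_k(K)$, and the left-hand inequality follows from Lemma~\ref{lem-open}.
\end{proof}

The sharpness in Theorem~\ref{thm-main} and the hardness in Theorem~\ref{thm-ptas} come from the same examples. Let $G$ be a graph on $\{1,\dots,N\}$ with at least one edge. Let $e_1,\dots,e_N,f_1,\dots,f_N$ be the standard symplectic basis of $\R^{2N}$, so that $\omega(e_i,f_j)=\delta_{ij}$. The vectors
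$$u_j=e_j+\sum_{i<j,\ \{i,j\}\in G}f_i,\qquad u_{N+j}=f_j\qquad(1\le j\le N)$$
form a basis. Hence $P_G=\{x\ |\ |\langle u_i,x\rangle|\le1\text{ for all }i\}$ is a parallelotope.

\begin{proposition}\label{prop-graph}
One has $\ \ehz(P_G)=\dfrac{2\kappa(G)}{\kappa(G)-1}$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-graph}}]
Let $G'$ be obtained from $G$ by joining each vertex $j$ to a new vertex $N+j$. Then $\kappa(G')=\kappa(G)=:\kappa$. For $i<j$, the number $\omega(u_i,u_j)$ is $1$ if $\{i,j\}$ is an edge of $G'$, and is $0$ otherwise.

A path in $P_G^\circ$ has the form $a(t)=\sum\lambda_i(t)u_i$ with $\sum|\lambda_i(t)|\le1$. Put $w_i=\int_0^1|\lambda_i|$, so that $\sum w_i\le1$. Then
$$Q(a)\le\sum_{\{i,j\}\in G'}w_iw_j\le\frac12\Bigl(1-\frac1\kappa\Bigr),$$
where the second inequality is the theorem of Motzkin and Straus~\cite{MS}. By~\eqref{eq-step}, equality is attained by running through the vectors of a largest clique in increasing order. It remains to apply Lemma~\ref{lem-open}.
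\end{proof}

Sequences of normals with all pairings equal to one were used by Berezovik~\cite{Be} to show that the bound $2+1/n$ of~\cite{AK} is sharp. They correspond to complete graphs.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
In view of Proposition~\ref{prop-sample}, only the sharpness remains. Let $G$ be the complete graph on $N\ge k$ vertices. Since $|\omega|\le1$ on $P_G^\circ\times P_G^\circ$, the vectors $u_1,\dots,u_k$ show that $\Omega_k(P_G)=k(k-1)/2$. Thus
$$\ehz(P_G)\,\Omega_k(P_G)=\frac N{N-1}\,k(k-1).$$
This equals $k^2$ for $N=k$, and tends to $k(k-1)$ as $N\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor-shadow}}]
The polar of $\pi_k(SK)$ in ${\mathbb C}^k$ is $(S^T)^{-1}K^\circ\cap{\mathbb C}^k$, and $S^T$ is symplectic. By Lemma~\ref{lem-open}, $1/\ehz(\pi_k(SK))$ is therefore the supremum of $Q$ over paths in $K^\circ\cap F$, where $F=S^T{\mathbb C}^k$. This proves the first inequality.

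Every $2k$-dimensional symplectic subspace occurs as $F$. The tuples $(a_1,\dots,a_{2k})$ with $\det(\omega(a_i,a_j))\ne0$ are dense in $(K^\circ)^{2k}$, and each of them spans such a subspace. By~\eqref{eq-step}, the infimum in the corollary is at most $(2k)^2/\Omega_{2k}(K)$. Now use the left-hand inequality in~\eqref{eq-main}.
\end{proof}

Before turning to algorithms, we note that a suitable origin can be found efficiently. Suppose that $K=\{x\ |\ \langle v_i,x\rangle\le b_i,\ i\le m\}$ has asymmetry at most $s\ge1$. The inclusion $-(K-x)\subseteq s(K-x)$ is the system of linear inequalities
$$h_K(-v_i)+\langle v_i,x\rangle\le s\bigl(b_i-\langle v_i,x\rangle\bigr)\qquad(i\le m).$$
Its coefficients, and then a solution $x$, are found by linear programming. Any solution is an interior point of $K$, and is the center if $s=1$. After translating and rescaling the inequalities we may thus assume that
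\begin{equation}\label{eq-normal}
K^\circ={\rm Conv}\{u_1,\dots,u_m\},\qquad -K^\circ\subseteq sK^\circ .
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-ptas}}]
Take $k=\lceil1/\eps\rceil+1$. The sum defining $\Omega_k(K)$ is affine in each $a_i$ separately, so its maximum is attained with all $a_i$ among the vectors $u_l$ of~\eqref{eq-normal}. We examine these $m^k$ tuples and output $k^2/\Omega_k(K)$. By Theorem~\ref{thm-main}, this approximates the capacity within a factor $k/(k-1)\le1+\eps$.

The parallelotope $P_G$ has a description of length $L=O(N^2)$. By Proposition~\ref{prop-graph}, the capacities corresponding to clique numbers $\kappa$ and $\kappa+1$ have ratio $\kappa^2/(\kappa^2-1)>1+N^{-2}$. An approximation within a factor $1+N^{-2}$ therefore determines $\kappa(G)$, which is NP-hard to compute.

For the last assertion we use the following theorem of Chalermsook et al.~\cite{Ch}. Under Gap-ETH there is $\delta_0>0$ such that, for every sufficiently large fixed $r$, no algorithm distinguishes in time $O(N^{\delta_0r})$ between $\kappa(G)\ge2r$ and $\kappa(G)<r$. Put $r=\lfloor1/(2\eps)\rfloor$. In the first case, an approximation of $\ehz(P_G)$ within a factor $1+\eps$ is at most
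$$\Bigl(1+\frac1{2r}\Bigr)\frac{4r}{2r-1}=2+\frac4{2r-1}.$$
In the second case it exceeds $2r/(r-1)=2+4/(2r-2)$. So it distinguishes between the two cases. Since $1/\eps\le4r$, the assertion holds with $\delta=\delta_0/8$.
\end{proof}

\section{Polytopes of Bounded Asymmetry}\label{sec-asym}

In this section we prove Theorem~\ref{thm-asym}. The balancing condition can no longer be dropped, and a random sample of a balanced path need not be balanced. We therefore use samples only to guess the symplectic pairings, and restore the balance by linear programming. The net below is the one used for matrix games by Alth\"ofer~\cite{Al} and by Lipton, Markakis and Mehta~\cite{LMM}.

\begin{proposition}\label{prop-qptas}
Let $K$ satisfy~\eqref{eq-normal}, and let $k\ge2$. In time $m^{O(k^3\log m)}{\rm poly}(L)$ one can find a balanced path $a'$ in $K^\circ$ with
$$Q(a')\ge\Bigl(1-\frac{5(1+s)^2}k\Bigr)\frac1{2\,\ehz(K)}.$$
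\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-qptas}}]
Put $\mu=\Omega_2(K)=\omega(u,v)$, where $u,v$ are among the $u_l$. Let $\tau=1/(2+2s)$. The path taking the values $u,v,-u/s,-v/s$ for the times $\tau,\tau,s\tau,s\tau$ lies in $K^\circ$. It is the velocity of a parallelogram of area $\tau^2\mu$. Hence by~\eqref{eq-clarke},
\begin{equation}\label{eq-rect}
\frac1{2\,\ehz(K)}\ge\frac\mu{2(1+s)^2}.
\end{equation}

Write $\|a\|=\max_l|\omega(a,u_l)|$, so that $|\omega(a,b)|\le\|a\|$ for all $b\in K^\circ$. Fix an integer $r>2k^2\log(2m)$ with $r=O(k^2\log m)$. Let ${\cal N}$ be the set of averages of $r$ of the vectors $u_l$, repetitions being allowed. Every $a\in K^\circ$ is the mean of a probability distribution on the $u_l$. If $b$ is the average of $r$ independent samples from this distribution, Hoeffding's inequality gives
$${\mathbb P}\bigl(\|a-b\|>\mu/k\bigr)\le2m\,e^{-r/(2k^2)}<1.$$
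So every point of $K^\circ$ is within $\mu/k$ of ${\cal N}$.

For each of the at most $m^{rk}$ tuples $(b_1,\dots,b_k)\in{\cal N}^k$, we look for a solution of the linear system
$$a_i'\in K^\circ,\qquad\|a_i'-b_i\|\le\mu/k,\qquad a_1'+\dots+a_k'=0.$$
Each solution defines a balanced step path, and we keep the one with the largest value of $Q$.

To estimate this value, let $a$ be any balanced path in $K^\circ$, and let $a_i$ be its mean over $[(i-1)/k,i/k]$. Pairs of times lying in the same interval contribute at most $\mu/(2k)$ to $Q(a)$. Thus
$$\frac1{k^2}\sum_{i<j}\omega(a_i,a_j)\ge Q(a)-\frac\mu{2k}.$$
Choose $b_i\in{\cal N}$ with $\|a_i-b_i\|\le\mu/k$. The system for this tuple is feasible, and the solution we find satisfies $\|a_i'-a_i\|\le2\mu/k$. Therefore $|\omega(a_i',a_j')-\omega(a_i,a_j)|\le4\mu/k$, and by~\eqref{eq-step} the corresponding step path has
$$Q(a')\ge Q(a)-\frac{5\mu}{2k}.$$
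Taking the supremum over $a$, and using~\eqref{eq-clarke} and~\eqref{eq-rect}, we obtain the proposition.
\end{proof}

For the lower bound we need the following notion.

\begin{definition}\label{def-game}
A game $\Gamma$ consists of finite sets $X,Y$ of questions, finite sets $A,B$ of answers, a probability distribution $\nu$ on $X\times Y$, and a payoff $V:X\times Y\times A\times B\to[0,1]$. Its value is
$${\rm val}(\Gamma)=\max_{\alpha:X\to A,\ \beta:Y\to B}\ \sum_{x,y}\nu(x,y)\,V\bigl(x,y,\alpha(x),\beta(y)\bigr).$$
The game is free if $\nu$ is uniform on $X\times Y$.
\end{definition}

Allowing the answers to be chosen at random, independently on the two sides, does not increase the value. In the next construction a short closed characteristic encodes a pair of strategies, and the balancing condition forces them to answer all the questions.

\begin{proposition}\label{prop-free}
Fix a rational $1<s\le2$ and $0<\eta<1$. There is $\eps>0$, and a polynomial-time construction which assigns to a free game $\Gamma$ a Lagrangian product $K_\Gamma$ of asymmetry at most $s$, given by inequalities, such that
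$${\rm val}(\Gamma)=1\ \Longrightarrow\ \ehz(K_\Gamma)\le4,\qquad
{\rm val}(\Gamma)\le1-\eta\ \Longrightarrow\ \ehz(K_\Gamma)>4(1+\eps).$$
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-free}}]
Let $\R^n=\R^{X\times A}\oplus\R^X\oplus\R^Y$, with orthonormal basis $e_{x\alpha},e_x,e_y$. Denote by $\bar e_X$ and $\bar e_Y$ the averages of the $e_x$ and of the $e_y$. Set
$$g_x=e_x-\bar e_X,\qquad g_y=e_y-\bar e_Y,\qquad w_{y\beta}=\sum_{x,\alpha}V(x,y,\alpha,\beta)\,e_{x\alpha}.$$
The vectors of the indexed families ${\cal U}_0=\{\pm e_{x\alpha}+g_x\}$ and ${\cal V}_0=\{\pm w_{y\beta}+g_y\}$ will be called principal. Enlarge these families to
\begin{align*}
{\cal U}&={\cal U}_0\ \cup\ (-s^{-1}{\cal U}_0)\ \cup\ \{\pm\tfrac12\bar e_X,\ \pm\tfrac12e_y\},\\
{\cal V}&={\cal V}_0\ \cup\ (-s^{-1}{\cal V}_0)\ \cup\ \{\pm\tfrac12\bar e_Y,\ \pm\tfrac12e_x,\ \pm\tfrac12e_{x\alpha}\},
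\end{align*}
and define
$$K_\Gamma=\{(q,p)\ |\ \langle u,q\rangle\le1\text{ for }u\in{\cal U},\ \ \langle v,p\rangle\le1\text{ for }v\in{\cal V}\}.$$
Each of the two families spans $\R^n$, and its convex hull $C$ satisfies $-C\subseteq sC$. Hence $K_\Gamma$ is a polytope of asymmetry at most $s$.

For principal $u,v$, the number $|\langle u,v\rangle|$ is the corresponding payoff $V(x,y,\alpha,\beta)$. If $u$ or $v$ is not principal, then $|\langle u,v\rangle|\le1/s$. For the vectors in braces this holds because they have $\ell_1$-norm $1/2$, while all our vectors have $\ell_\infty$-norm at most one.

Suppose that ${\rm val}(\Gamma)=1$, with optimal strategies $\alpha,\beta$. Let $\bar u$ be the average of the vectors $e_{x\alpha(x)}$, and $\bar v$ that of the vectors $w_{y\beta(y)}$. Then $\langle\bar u,\bar v\rangle=1$. Since $\sum g_x=\sum g_y=0$, the points $(\bar u,0),(0,\bar v),(-\bar u,0),(0,-\bar v)$ lie in $K_\Gamma^\circ$. The step path through them is balanced and has $Q=1/8$. By~\eqref{eq-clarke}, $\ehz(K_\Gamma)\le4$.

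Suppose now that ${\rm val}(\Gamma)\le1-\eta$, and put $\theta=\frac14\min\{\eta,1-1/s\}$. By~\eqref{eq-clarke}, it is enough to show that every balanced path $a$ in $K_\Gamma^\circ$ satisfies
\begin{equation}\label{eq-sound}
Q(a)\le\frac18-\frac{\theta^2}{512}.
\end{equation}
Write $a(t)=(\sum_{\cal U}\lambda_u(t)u,\ \sum_{\cal V}\lambda_v(t)v)$, with measurable non-negative weights of total sum one. For an interval $I$ let $\ell(I)=\int_I\sum_{\cal U}\lambda_u$ and $\ell'(I)=\int_I\sum_{\cal V}\lambda_v$. Set
$$F(t,t')=\sum_{u\in{\cal U},\,v\in{\cal V}}\lambda_u(t)\lambda_v(t')\bigl(1-|\langle u,v\rangle|\bigr)\in[0,1].$$
Bounding each pairing by its absolute value gives
\begin{equation}\label{eq-interval}
Q_I(a)\le\ell(I)\ell'(I)-\iint_{I\times I}F.
\end{equation}
Denote by $\ell,\ell'$ the two masses for $I=[0,1]$. If $\ell\ell'<1/16$, then~\eqref{eq-interval} already implies~\eqref{eq-sound}. So assume that $\ell\ell'\ge1/16$.

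We first show that the integral of $F$ is not small. Choose $u\in{\cal U}$ and $v\in{\cal V}$ independently, with probabilities $\ell^{-1}\int_0^1\lambda_u$ and $(\ell')^{-1}\int_0^1\lambda_v$. We claim that
\begin{equation}\label{eq-defect}
\E\bigl(1-|\langle u,v\rangle|\bigr)\ge\theta.
\end{equation}
This is clear if $u$, or $v$, fails to be principal with probability at least $1/4$. Otherwise, let $p^+(x)$ and $p^-(x)$ be the probabilities that $u$ carries the question $x$ and belongs to ${\cal U}_0$ and to $-s^{-1}{\cal U}_0$, respectively. Since $a$ is balanced, $\E u=0$. Projecting this identity orthogonally to the span of the $g_x$ gives
$$\sum_x\bigl(p^+(x)-s^{-1}p^-(x)\bigr)g_x=0.$$
Hence the coefficient $p^+(x)-s^{-1}p^-(x)$ does not depend on $x$. The sum of these coefficients is at least $3/4-1/4$, and so $p^+(x)\ge1/(2|X|)$ for every $x$. In the same way, $v$ is principal with question $y$ with probability at least $1/(2|Y|)$. Conditioning on these events defines a random answer to each question. This pair of strategies has mean payoff at most $1-\eta$. Therefore the left-hand side of~\eqref{eq-defect} is at least $\eta/4$, which proves the claim. It follows that $\iint_{[0,1]^2}F\ge\theta/16$.

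Finally, regard $a$ as a function on the circle $\R/{\mathbb Z}$. Being twice the area of a loop, $Q(a)$ does not depend on the base point. So~\eqref{eq-halves} applies to every splitting of the circle into two half-circles $I,I'$. On each of them the two masses add up to $1/2$, and~\eqref{eq-interval} yields
$$Q(a)\le\frac18-\iint_{I\times I}F-\iint_{I'\times I'}F.$$
For a uniformly random splitting, two points $t,t'$ lie in the same half-circle with probability $\varphi(t,t')=1-2\,{\rm dist}(t,t')$. The values of $\varphi$ are uniformly distributed in $[0,1]$. Since $0\le F\le1$, the integral $\iint\varphi F$ is smallest, for a given $\iint F$, when $F$ is the indicator of a sublevel set of $\varphi$. Thus
$$Q(a)\le\frac18-\iint\varphi F\le\frac18-\frac12\Bigl(\iint F\Bigr)^2\le\frac18-\frac{\theta^2}{512},$$
which is~\eqref{eq-sound}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-asym}}]
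For the algorithm, apply Proposition~\ref{prop-qptas} with $k=\lceil10(1+s)^2/\eps\rceil$, and output $1/(2Q(a'))$. By~\eqref{eq-clarke}, this approximates the capacity within a factor $(1-\eps/2)^{-1}\le1+\eps$.

For the lower bound we may assume that $s\le2$. Aaronson, Impagliazzo and Moshkovitz~\cite{AIM} proved that under ETH, for some constant $\eta>0$, distinguishing free games of size $N$ with value $1$ from those with value at most $1-\eta$ requires time $N^{(\log N)^{1-o(1)}}$. Proposition~\ref{prop-free} reduces this problem to ours, with $L$ polynomial in $N$.
\end{proof}

\section{Polytopes Given by Their Vertices}\label{sec-vert}

In this section we prove Theorem~\ref{thm-vert}. By the estimates of~\cite{GO,AK}, or by Theorem~\ref{thm-main} with $k=2$, it suffices to study $\Omega_2(K)$. The algorithm is an instance of the semidefinite relaxation of Nemirovski, Roos and Terlaky~\cite{NRT}.

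\begin{proposition}\label{prop-sdp}
Let $K$ be a centrally symmetric polytope with vertices $v_1,\dots,v_m$. Let $\Theta$ be the maximum of $\E\,\omega(a,b)$ over all centered jointly Gaussian pairs $(a,b)$ with $\E\langle a,v_j\rangle^2\le1$ and $\E\langle b,v_j\rangle^2\le1$ for every $j$. Then
$$\Omega_2(K)\le\Theta\le4\log(2m)\,\Omega_2(K).$$
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-sdp}}]
For the first inequality, multiply an optimal pair of points of $K^\circ$ by a standard Gaussian scalar. For the second, Jensen's inequality gives
$$\exp\bigl(\tfrac14\E\,h_K(a)^2\bigr)\le\sum_j\E\exp\bigl(\tfrac14\langle a,v_j\rangle^2\bigr)\le\sqrt2\,m,$$
and likewise for $b$. Now apply the Cauchy--Schwarz inequality to $\omega(a,b)\le\Omega_2(K)h_K(a)h_K(b)$.
\end{proof}

The hardness rests on the familiar description of the value of a game as the norm of a bilinear form. For related results on norm maximization over polytopes see~\cite{Br}.

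\begin{proposition}\label{prop-game}
Let $\Gamma$ be a game with $N$ questions and $d$ answers on each side, and let $\eta>0$ be rational. In time polynomial in $2^d$ and in the length of the data, one can list the $N^24^d$ vertices of a centrally symmetric Lagrangian product $K$ with $|\Omega_2(K)-{\rm val}(\Gamma)|\le\eta$.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop-game}}]
Let $T\subset(\R^d)^N$ be the convex hull of the $N$ cubes $[-1,1]^d$ lying in the $N$ factors. It has $N2^d$ vertices, and
$$T^\circ=\Bigl\{a\ \Big|\ \sum_\alpha|a_{x\alpha}|\le1\text{ for every }x\Bigr\}.$$
Let $M$ be the matrix with entries $M_{x\alpha,\,y\beta}=\nu(x,y)V(x,y,\alpha,\beta)$. A vertex of $T^\circ$ is a choice of an answer and a sign for every question. Since $M$ has non-negative entries, positive signs are optimal. Thus $\max_{a,b\in T^\circ}\langle a,Mb\rangle={\rm val}(\Gamma)$.

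By trying $Nd+1$ values we find $0<\tau\le\eta/N$ for which $M'=M+\tau\,{\rm Id}$ is invertible. Put $K=T\times({M'}^{T})^{-1}T$. Then $K^\circ$ is the convex hull of $T^\circ\times\{0\}$ and $\{0\}\times M'T^\circ$, so that $\Omega_2(K)=\max_{a,b\in T^\circ}\langle a,M'b\rangle$. The proposition follows, because $|\langle a,b\rangle|\le N$ for $a,b\in T^\circ$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-vert}}]
The center of $K$ is the mean of its vertices, and we move it to the origin. The number $\Theta$ of Proposition~\ref{prop-sdp} is the value of a semidefinite program in the covariance matrix of $(a,b)$. The feasible set contains a ball of radius $2^{-{\rm poly}(L)}$ and, as the $v_j$ span $\R^{2n}$, lies in a ball of radius $2^{{\rm poly}(L)}$. So the ellipsoid method~\cite{GLS} computes $\Theta$ within a factor of two in polynomial time. By Proposition~\ref{prop-sdp} and Theorem~\ref{thm-main},
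$$\frac2\Theta\le\ehz(K)\le\frac{16\log(2m)}\Theta,$$
which proves the first assertion.

The PCP theorem~\cite{PCP} and the parallel repetition theorem~\cite{Raz} give the following. For every $r\ge1$, a 3-SAT formula of size $N_0$ can be transformed in time $N_0^{O(r)}$ into a game with $N_0^{O(r)}$ questions and $2^{O(r)}$ answers, whose value is $1$ if the formula is satisfiable and at most $2^{-r}$ if it is not. By adding questions of probability zero and answers of payoff zero, we make the two sides equal in size. Apply Proposition~\ref{prop-game} with $\eta=2^{-r}$. By Theorem~\ref{thm-main}, the resulting polytope has $\ehz(K)\le8$ in the first case, and $\ehz(K)\ge2^r$ in the second.

For constant $r$ the reduction runs in polynomial time, and so every constant factor is NP-hard. For $r=\lceil\log_2\log_2N_0\rceil$ it runs in quasi-polynomial time, and $\log m\le(\log N_0)^{O(1)}$. The gap $2^{r-3}$ then exceeds $(\log m)^\delta$ for a fixed $\delta>0$ and all large $N_0$. This completes the proof.
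\end{proof}

\end{document}
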